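\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dR}{\delta^G_{\mathbb{R}}}
\newcommand{\dH}{\delta^G_{\mathbb{H}}}

\title{A Short Computation of the Equivariant\\ Real $K$-Theory of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply-connected compact Lie group with an involutive automorphism, acting on itself by
conjugation. We give a short proof of Fok's description of the ring $KR_G^*(G)$, and correct one case of one
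of its relations. The additive structure is read off from complex $K$-theory with a single exact sequence.
The squares of the generators come from the flip of a tensor square.

\medskip
\noindent\emph{Key words:} $KR$-theory; compact Lie groups; Real representations; Steinberg symbols

\noindent\emph{2020 Mathematics Subject Classification:} 19L47; 57T10
\end{abstract}

\section{Introduction}

By a theorem of Hodgkin~\cite{Ho}, the complex $K$-theory of a compact, connected and simply-connected Lie
group~$G$ is an exterior algebra, with a generator of degree $-1$ for each fundamental representation.
Brylinski and Zhang~\cite{BZ} proved the same for the conjugation-equivariant theory $K_G^*(G)$, with the
representation ring $R(G)$ in place of~$\Z$.

An involution of $G$ brings Atiyah's $KR$-theory~\cite{AtR} into play, and here the generators need not
square to zero. Seymour~\cite{Se} computed $KR^*(G)$ as a module over $KR^*(\pt)$. In $KO$-theory, squares of
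classes of degree $-1$ and $-5$ were determined by Crabb~\cite{Cr} and Minami~\cite{Mi} with
$\Z/2$-equivariant methods, and Bousfield~\cite{Bo2} described the $2$-adic algebra of~$G$.
The ring $KR_G^*(G)$ was found by Fok~\cite[Theorem~4.33]{Fo}. The additive half of his proof starts from
Seymour's computation and compares three spectral sequences. The multiplicative half uses unitary groups,
with three different involutions, as universal examples. It rests on injectivity theorems for restriction to
a maximal torus and for the Weyl covering map, which need the Weyl denominator, the equivariant $KR$-theory
of a flag manifold and a K\"unneth formula. The same method is used for anti-involutions in~\cite{Fo2}.

In this paper we obtain Fok's theorem, stated below as Theorem~\ref{main}, from three short arguments. Each
is valid over any compact Real $G$-space. The first passes from a basis of $K_G^*$ to the additive structure
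of $KR_G^*$, by a chase in the exact sequence relating the two. The second computes the square of the class
of a bundle automorphism~$u$. Its whole content is that $u\otimes u$ has the square root $(u\otimes1)T$,
where $T$ is the flip, and it treats the real and quaternionic types at once. The third constructs the
generators of complex type as norms, so that their squares vanish because the norm is multiplicative.
Besides the foundations of $KR$-theory and of representation theory, we quote only the two theorems on
\emph{complex} $K$-theory mentioned at the outset, which are also the starting point of~\cite{Fo}.
No result of \cite{Bo2,Cr,Fo,Mi,Se} is used.

Several of the ideas have precedents. For the trivial group, the statement of Theorem~\ref{structure} is
Seymour's~\cite[Theorem~4.2]{Se}, and recovering real from complex $K$-theory through the nilpotence of
$\eta$ is familiar from Bousfield's work~\cite{Bo1}. The symbol in Section~\ref{sec:squares} is a topological
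version of Milnor's product of commuting matrices~\cite[\S8]{Mil}. The norm is a variant of Atiyah's power
operation~\cite{AtP}. Hu, Kriz and Somberg~\cite{HKS} use a norm to build the analogous generators of
$K^*_{G\rtimes\Z/2}(G)$, and the non-equivariant generators of complex type are due to Seymour.

One case of the theorem is false as printed in~\cite{Fo}. Relation~2(b) there says that the realified
generators of degree $0$ or $-4$ have square zero, and Example~\ref{su5} shows that they need not.
We prove the correct formula in that case, and every other assertion as it stands.

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:structure} contains the first of the three
arguments. Section~\ref{sec:main} contains the other two and the proof of the main theorem, and
Section~\ref{sec:examples} gives an application and two examples. As usual, the capitals in `Real' and
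`Quaternionic' indicate structures that cover an involution.

\section{Preliminaries}\label{sec:prelim}

Unless we say otherwise, $G$ is any compact Lie group with an involutive automorphism $\sigma$, and $X$ is a
compact Real $G$-space. Thus $X$ has an involution, also written $\sigma$, with
$\sigma(gp)=\sigma(g)\sigma(p)$. All bundles are $G$-vector bundles.

\subsection{$KR$-theory}

A \emph{Real} (resp.\ \emph{Quaternionic}) structure on a complex bundle $E$ over $X$ is an antilinear lift
$J$ of $\sigma$ with $Jg=\sigma(g)J$ and $J^2=1$ (resp.\ $J^2=-1$). For any complex bundle $E$, let $\tau E$
be the bundle whose fibre at $p$ is $\overline{E_{\sigma p}}$, with $g$ acting through $\sigma(g)$. This
operation is written $\overline{\sigma_G^*}$ in~\cite{Fo}.

We grade both $KR_G^*(X)$ and $K_G^*(X)$ modulo~$8$. They are graded commutative, and the second is an algebra
over $K^*(+)=\Z[\beta]/(\beta^4-1)$, where $\beta$ is the Bott class, of degree $-2$. The operation $\tau$
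induces a ring involution of $K_G^*(X)$ with $\tau\beta=-\beta$. Let $c\colon KR_G^*(X)\to K_G^*(X)$ be the
forgetful ring homomorphism, and let $r$ be the additive map in the other direction induced by
$E\mapsto E\oplus\tau E$. The following facts are standard; see~\cite{AtR}, and \cite{AtB,AS} for the
equivariant theory.

\begin{Proposition}\label{standard}\leavevmode
\begin{enumerate}\itemsep=0pt
\item $KR^*(\pt)=\Z\oplus(\Z/2)\eta\oplus(\Z/2)\eta^2\oplus\Z\mu$. Here $\eta$, of degree $-1$, is the reduced
M\"obius bundle, and $\mu$ has degree $-4$. We have $\eta^3=0$, $c(\eta)=0$, $c(\mu)=2\beta^2$ and
\[
r(1)=2,\qquad r(\beta)=\eta^2,\qquad r(\beta^2)=\mu,\qquad r(\beta^3)=0.
\]
\item $\tau c=c$, $r\tau=r$, $cr=1+\tau$, and the projection formula $r(z\,c(a))=r(z)a$ holds.
\item Give $\C$ the involution of complex conjugation. Multiplication by the Real Bott class $b\in KR(\C)$ is
an isomorphism $KR_G^*(Y)\to KR_G^*(Y\times\C)$ for every locally compact Real $G$-space~$Y$.
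We have $c(b)=\beta$ and $b|_{\R}=\eta$.
\item On $KR_G^*(X)$, the kernel of $c$ is the image of multiplication by $\eta$, and the kernel of
multiplication by $\eta$ is the image of~$r$.
\end{enumerate}
\end{Proposition}

Part~4 is the sequence \cite[(3.4)]{AtR}. With or without a group action, it is the exact sequence of
$X\times\R\subset X\times\C$, rewritten by means of part~3 and the fact that conjugation exchanges the two
halves of $\C\setminus\R$.

Let $\xi$ be the reduced quaternionic Hopf bundle on $S^4$, with the sign for which its underlying complex
class is $\beta^2$. Tensoring with $\xi$ turns a Quaternionic bundle $E$ into a class $[E]\in KR_G^{-4}(X)$,
and $c[E]$ is $\beta^2$ times the class of the underlying complex bundle. Since $\xi^2$ is the class that
gives $8$-periodicity, $[E\otimes F]=[E][F]$ whenever each of $E$ and $F$ is Real or Quaternionic.

\subsection{Real representations}

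Let $RR(G)$ and $RH(G)$ be the Grothendieck groups of Real and of Quaternionic representations. By Schur's
lemma, an irreducible complex representation $\rho$ with $\tau\rho\cong\rho$ has either a Real or a
Quaternionic structure, unique up to isomorphism. It is said to be of \emph{real} or \emph{quaternionic type}
accordingly, and has a class $[\rho]\in KR_G^*(\pt)$ of degree $0$ or $-4$. The other irreducible
representations are of \emph{complex type}. As in~\cite{Fo}, we write $RR(G,\R)$, $RH(G,\R)$ and $R(G,\C)$
for the free abelian groups on the irreducible representations of these three types. We put
\[
P=RR(G,\R)\oplus RH(G,\R),\qquad R(G,\C)=Q\oplus\tau Q,
\]
where $Q$ is spanned by one member of each pair $\{\rho,\tau\rho\}$ of complex type.

If $G$ is connected and simply-connected, then $R(G)$ is the polynomial ring on the set $\Pi$ of fundamental
representations~\cite[Chapter~VI]{BtD}. The map $\tau$ permutes $\Pi$, because it acts on highest weights by
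an automorphism of the monoid of dominant weights. We list $\Pi$ in the order
\[
\varphi_1,\varphi_2,\dots,\qquad\theta_1,\theta_2,\dots,\qquad
\gamma_1,\dots,\gamma_t,\qquad\tau\gamma_1,\dots,\tau\gamma_t,
\]
where $\varphi_i$, $\theta_j$ and $\gamma_k$ are of real, quaternionic and complex type respectively.

\subsection{Bundle automorphisms and the complex $K$-theory of $G$}

Give $S^1$ the trivial action and involution, and let $e\in KR^1(S^1)$ be the suspension of~$1$. Then
$KR_G^*(X\times S^1)$ is free over $KR_G^*(X)$ on $1$ and~$e$, and likewise for $K_G^*$.
Automorphisms of a bundle are always understood to cover the identity and to preserve all the structure.

\begin{Definition}
Let $u$ be an automorphism of a complex, Real or Quaternionic bundle $E$ over~$X$. Gluing the ends of
$E\times[0,1]$ by $u$ gives a bundle $E_u$ over $X\times S^1$. Define $[u]$, which lies in $K_G^{-1}(X)$,
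$KR_G^{-1}(X)$ or $KR_G^{-5}(X)$ respectively, by
\[
[E_u]=[E]+[u]e.
\]
\end{Definition}

The construction is compatible with $c$, $r$ and $\tau$, and
\begin{equation}\label{rules}
[u\oplus v]=[u]+[v],\qquad[u\otimes1_F]=[u][F],\qquad[uu']=[u]+[u'].
\end{equation}
The first two rules are clear. The third holds because rotating the two summands of $E\oplus E$ by real
matrices deforms $u'\oplus1$ into $1\oplus u'$, and hence $uu'\oplus1$ into $u\oplus u'$.
On the trivial Real line bundle, $[1]=0$ and $[-1]=\eta$.

Now let $X=G$ with the conjugation action. For a complex, Real or Quaternionic representation $V$, the bundle
$G\times V$ has the automorphism $u_V(g,v)=(g,gv)$. We denote $[u_V]$ by $\delta_G(V)$, $\dR(V)$ or $\dH(V)$
respectively. These are the clutching classes written as two-term complexes in~\cite{Fo,HKS}; we glue in the
direction that makes the signs agree. They are additive in $V$, and
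\[
c\,\dR(V)=\delta_G(V),\qquad c\,\dH(V)=\beta^2\delta_G(V),\qquad\tau\delta_G(V)=\delta_G(\tau V).
\]

\begin{Theorem}[Brylinski--Zhang~\cite{BZ}, Hodgkin~\cite{Ho}]\label{complex}
Let $G$ be compact, connected and simply-connected. Then $K_G^*(G)$ is the exterior algebra over
$R(G)\otimes K^*(+)$ on the classes $\delta_G(\alpha)$, $\alpha\in\Pi$, and $K^*(G)$ is the exterior algebra
over $K^*(+)$ on their images.
\end{Theorem}

The formula for $\delta_G$ printed in~\cite{BZ} has an error, which is corrected in \cite[Theorem~1]{HKS}.

\section{A structure theorem and the coefficient ring}\label{sec:structure}

\begin{Theorem}\label{structure}
Let $H\subset KR_G^*(X)$ be the subgroup generated by a family of homogeneous classes whose images under $c$
are linearly independent over $K^*(+)$. Suppose that
\[
K_G^*(X)=K^*(+)c(H)\oplus Z\oplus\tau Z
\]
for a graded $K^*(+)$-submodule $Z$. Then the following map is bijective:
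\[
\Phi\colon\ (KR^*(\pt)\otimes H)\oplus Z\to KR_G^*(X),\qquad(a\otimes h,z)\mapsto ah+r(z).
\]
\end{Theorem}

\begin{proof}
We use Proposition~\ref{standard} throughout. The group $H$ is free abelian, and each $w\in K_G^*(X)$ can be
written uniquely as $w=\sum_{j=0}^3\beta^jc(w_j)+z+\tau z'$ with $w_j\in H$ and $z,z'\in Z$. In these terms
\begin{align*}
r(w)&=2w_0+\eta^2w_1+\mu w_2+r(z+z'),\\
cr(w)&=2c(w_0)+2\beta^2c(w_2)+(1+\tau)(z+z').
\end{align*}
We first show that
\begin{equation}\label{key}
h\in H\ \text{ and }\ \eta^2h=0\quad\Longrightarrow\quad h\in2H.
\end{equation}
By exactness, $\eta h=r(w)$ for some $w$. Since $cr(w)=0$, we have $w_0=w_2=0$ and $z+z'=0$, so that
$\eta h=\eta^2w_1$. By exactness again, $h-\eta w_1=r(w')$ for some~$w'$. Applying $c$ gives $h=2w'_0$.

\emph{Injectivity.} Suppose that $h_0+\eta h_1+\eta^2h_2+\mu h_4+r(z)=0$ with $h_j\in H$ and $z\in Z$.
Applying $c$ gives $h_0=h_4=0$ and $z=0$. Multiplying what remains by $\eta$ and using~\eqref{key} gives
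$h_1\in2H$. Hence $\eta^2h_2=0$, and $h_2\in2H$ too. So $\eta\otimes h_1=\eta^2\otimes h_2=0$.

\emph{Surjectivity.} Let $a\in KR_G^*(X)$ and $w=c(a)$. As $\tau w=w$, we have $w_1=w_3=0$ and $z=z'$, that is,
\[
c(a-w_0-r(z))=\beta^2c(w_2).
\]
Multiply by $\beta^3$ and apply $r$. Since $r(\beta^3)=0$ and $r(\beta)=\eta^2$, we get $\eta^2w_2=0$. So
$w_2=2h$ with $h\in H$, and $c$ kills $a-w_0-\mu h-r(z)$. By exactness,
$KR_G^*(X)=\operatorname{im}\Phi+\eta KR_G^*(X)$. The image of $\Phi$ is stable under $\eta$, and $\eta^3=0$,
so iterating this equality shows that $\Phi$ is onto.
\end{proof}

Taking $X=\pt$ and the family of classes $[\rho]$ gives the coefficient ring (cf.~\cite{AS}).

\begin{Corollary}\label{coefficients}
$KR_G^*(\pt)\cong(KR^*(\pt)\otimes P)\oplus(K^*(+)\otimes Q)$.
\end{Corollary}

\section{The equivariant $KR$-theory ring of $G$}\label{sec:main}

We reach the main theorem in three steps.
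\begin{enumerate}\itemsep=0pt
\item We compute $[u]^2$ for every Real or Quaternionic automorphism $u$ (Proposition~\ref{square}).
\item We lift $\beta^3x\cdot\tau x$ to $KR$-theory for $x\in K_G^{-1}(X)$, and square the lift
(Proposition~\ref{norm}).
\item We apply Theorem~\ref{structure} to the monomial bases given by Theorem~\ref{complex}.
\end{enumerate}
In the first two steps $G$ and $X$ are arbitrary.

\subsection{Generators of real and quaternionic type}\label{sec:squares}

\begin{Definition}
Let $A$ and $B$ be commuting automorphisms of a Real bundle $W$ over $X$. Gluing the two pairs of opposite
sides of $W\times[0,1]^2$ by $A$ and $B$ gives a Real bundle $W_{A,B}$ over $X\times S^1\times S^1$. Let
$e_1$, $e_2$ be the pull-backs of $e$ from the two circles. The \emph{symbol} $\{A,B\}\in KR_G^{-2}(X)$ is
defined by
\[
[W_{A,B}]=[W]+[A]e_1+[B]e_2+\{A,B\}e_2e_1.
\]
\end{Definition}

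\begin{Lemma}\label{symbol}
The symbol is additive under direct sums, and has the following properties.
\begin{enumerate}\itemsep=0pt
\item $\{A,B\}=-\{B,A\}$.
\item $\{AA',B\}=\{A,B\}+\{A',B\}$ whenever $A$ and $A'$ both commute with $B$.
\item $\{u\otimes1,1\otimes v\}=[u][v]$ for automorphisms $u$, $v$ of bundles $E$, $F$ that are both Real or
both Quaternionic. In particular, $\{1,B\}=0$ and $\{-1,B\}=\eta[B]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Additivity is clear. For (1), exchange the circles and use $e_1e_2=-e_2e_1$. For (2), note that $A$ induces an
automorphism $\widetilde A$ of $W_B$ with $(W_B)_{\widetilde A}=W_{A,B}$. Thus
$[\widetilde A]=[A]+\{A,B\}e_2$, and we apply the last rule of~\eqref{rules} over $X\times S^1$. In (3), the
glued bundle is the tensor product of $E_u$ on the first circle with $F_v$ on the second. Its class is
$([E]+[u]e_1)([F]+[v]e_2)$, and $[u]e_1[v]e_2=[u][v]e_2e_1$.
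\end{proof}

\begin{Proposition}\label{square}
If $u$ is an automorphism of a Real or Quaternionic bundle $E$, then
\[
[u]^2=\eta\big([E][u]-[\wedge^2u]\big).
\]
\end{Proposition}

\begin{proof}
In both cases $E\otimes E$ is a Real bundle. It has the automorphisms $A=u\otimes1$, $B=1\otimes u$ and the
flip $T$. Both $A$ and $T$ commute with $AB=u\otimes u$, and $(AT)^2=AB$. By Lemma~\ref{symbol}(1) and~(2),
\[
0=2\{AT,AT\}=\{AT,AB\}=\{A,A\}+\{A,B\}+\{T,AB\}.
\]
The flip is $1$ on the symmetric square of $E$ and $-1$ on $\wedge^2E$. So by Lemma~\ref{symbol}(3) this reads
\begin{equation}\label{almost}
0=\{A,A\}+[u]^2+\eta[\wedge^2u].
\end{equation}

To evaluate $\{A,A\}$, suppose first that $E$ is Real, and add to it a trivial line on which $u$ acts as the
identity. This leaves $[u]$ unchanged, replaces $A$ by $A\oplus u\oplus1$, and replaces $\wedge^2u$ by
$\wedge^2u\oplus u$. Comparing the two instances of~\eqref{almost} gives $\{u,u\}=\eta[u]$ for every
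automorphism of a Real bundle. For $E$ of either kind we may apply this to $A$, and obtain
$\{A,A\}=\eta[A]=\eta[E][u]$. Substitute this in~\eqref{almost} and recall that $2\eta=0$.
\end{proof}

\subsection{Generators of complex type}

Recall that $K_G^{-n}(X)=K_G(X\times\R^n)$ consists of the complexes of bundles that are exact outside a
compact set, taken up to homotopy and addition of exact complexes~\cite[\S3]{Seg}. Give
$Y_n=X\times\R^n\times\R^n$ the involution $(p,s,s')\mapsto(\sigma p,s',s)$. For $a\in K_G^{-n}(X)$, let $L$
be a complex representing $a$, pulled back to $Y_n$ along $(p,s,s')\mapsto(p,s)$. The complex
$L\otimes\tau L$ is exact wherever one of its factors is, hence outside a compact set. The graded flip
$v\otimes\overline w\mapsto(-1)^{|v||w|}w\otimes\overline v$ is a Real structure on it. We call
\[
N(a)=[L\otimes\tau L]\in KR_G(Y_n)
\]
the \emph{norm} of $a$. It is well defined: a homotopy of $L$ gives a homotopy of $L\otimes\tau L$, and adding
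an exact complex to $L$ adds an exact Real complex to $L\otimes\tau L$. In particular $N(0)=0$. Reordering
tensor factors with the usual signs respects the graded flips, so
\begin{equation}\label{multiplicative}
N(aa')=N(a)N(a')\quad\text{on}\quad Y_{n+n'}=Y_n\times_XY_{n'}.
\end{equation}
For $X=\pt$ and $n=0$, the norm $N(\rho)\in RR(G)$ of $\rho\in R(G)$ is $\rho\cdot\tau\rho$ with its natural
Real structure.

\begin{Proposition}\label{norm}
For each $x\in K_G^{-1}(X)$ there is a class $\lambda(x)\in KR_G^0(X)$ such that
\begin{enumerate}\itemsep=0pt
\item $c\lambda(x)=\beta^3x\cdot\tau x$;
\item $\lambda(x)^2=0$ if $x^2=0$;
\item $[u\otimes\tau u]=r([\tau E]x)+\eta\lambda(x)$ if $x=[u]$ for an automorphism $u$ of a complex
bundle~$E$, where $E\otimes\tau E$ is made Real by the flip.
\end{enumerate}
\end{Proposition}

\begin{proof}
The orientation-preserving map $(s,s')\mapsto(s+s')+\sqrt{-1}\,(s'-s)$ identifies $Y_1$ with the Real space
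$X\times\C$. By periodicity we can define $\lambda(x)$ by $N(x)=\lambda(x)b$. Forgetting the Real structure
gives $x\cdot\tau x=\beta\,c\lambda(x)$, which is~(1). By~\eqref{multiplicative},
$\lambda(x)^2b^2=N(x^2)$ on $X\times\C^2$, and (2) follows by periodicity.

For (3), take $n=0$. Expanding $(L\oplus L')\otimes\tau(L\oplus L')$ gives
$N(a+a')=N(a)+r(\tau a\cdot a')+N(a')$. Applied over $X\times S^1$ to $[E_u]=[E]+xe$, this says that
\[
[u\otimes\tau u]e=r([\tau E]x)e+N(xe).
\]
The class $xe$ is the extension of $x\in K_G(X\times\R)$ to $X\times S^1$. So $N(xe)$ is the extension of the
restriction of $N(x)$ to the diagonal $s=s'$. The diagonal is the real axis, where $b$ restricts to $\eta$.
Hence $N(xe)=\eta\lambda(x)e$.
\end{proof}

\subsection{The ring structure}

From now on $G$ is connected and simply-connected. Let $\lambda_1^G,\dots,\lambda_t^G\in KR_G^0(G)$ be
\emph{any} classes with
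\begin{equation}\label{lambda}
c(\lambda_k^G)=\beta^3\delta_G(\gamma_k)\delta_G(\tau\gamma_k).
\end{equation}
The classes $\lambda(\delta_G\gamma_k)$ are one such choice, and the classes used in~\cite{Fo} also
satisfy~\eqref{lambda}.

For $S\subset\Pi$ let $m_S=\prod_{\alpha\in S}\delta_G(\alpha)$, so that $\tau m_S=\pm m_{\tau S}$. If
$\tau S=S$, put
\[
h_S=\prod_{\varphi_i\in S}\dR(\varphi_i)\prod_{\theta_j\in S}\dH(\theta_j)\prod_{\gamma_k\in S}\lambda_k^G.
\]
Then $c(h_S)$ equals $m_S$ up to a sign and a power of $\beta$. Let $H$ be the group generated by the $h_S$, and
$\Lambda$ the $K^*(+)$-span of all the $m_S$. Choose one set from each pair $S\ne\tau S$, and let $Z$ be the
$K^*(+)$-span of the corresponding $m_S$. By Theorem~\ref{complex},
\begin{equation}\label{decomposition}
\Lambda=K^*(+)c(H)\oplus Z\oplus\tau Z,\qquad K_G^*(G)=R(G)\otimes\Lambda.
\end{equation}
Finally, let $M=KR^*(\pt)H+r(Z)$. By the projection formula, this is a $KR^*(\pt)$-submodule of $KR_G^*(G)$
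containing $r(\Lambda)$.

\begin{Lemma}\label{lifts}
The maps $\Lambda\to K^*(G)$ and $M\to KR^*(G)$ that forget the action are isomorphisms, and
$M\cong(KR^*(\pt)\otimes H)\oplus Z$.
\end{Lemma}

\begin{proof}
The first map is an isomorphism by Theorem~\ref{complex}. So by~\eqref{decomposition} and
Theorem~\ref{structure} for the trivial group, the composite
$(KR^*(\pt)\otimes H)\oplus Z\twoheadrightarrow M\to KR^*(G)$ is bijective.
\end{proof}

\begin{Definition}\label{notation}\leavevmode
\begin{enumerate}\itemsep=0pt
\item We write $a\mapsto a_G$ for the inverses of the two maps in Lemma~\ref{lifts}. These are the equivariant
lifts of \cite[Definition~4.8]{Fo}.
\item The group $r(R(G,\C)\otimes K^*(G))$ is the quotient of $R(G,\C)\otimes K^*(G)$ by the relations
$\rho\otimes a=\tau\rho\otimes\tau a$, with quotient map $r$. It is isomorphic to $Q\otimes K^*(G)$.
\item Let $\varepsilon,\nu\in\{0,1\}^t$ be such that $\omega=\varepsilon+\nu$ is a non-zero element of
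$\{0,1\}^t$, and $\varepsilon_k=1$ for the least $k$ with $\omega_k=1$. For $\rho\in R(G,\C)\oplus\Z\cdot1$
put
\[
r^G_{\rho,i,\varepsilon,\nu}
=r\Big(\beta^i\rho\prod_k\delta_G(\gamma_k)^{\varepsilon_k}\prod_k\delta_G(\tau\gamma_k)^{\nu_k}\Big).
\]
Its degree is $-2i-|\omega|$, where $|\cdot|$ denotes the sum of the entries.
\end{enumerate}
\end{Definition}

\begin{Theorem}[cf.\ {\cite[Theorem~4.33]{Fo}}]\label{main}
Let $G$ be a compact, connected and simply-connected Lie group with an involutive automorphism, acting on
itself by conjugation.
\begin{enumerate}
\item There is an isomorphism of graded groups
\begin{gather*}
f\colon\ \big(RR(G,\R)\oplus RH(G,\R)\big)\otimes KR^*(G)\ \oplus\ r\big(R(G,\C)\otimes K^*(G)\big)\to KR_G^*(G),\\
f(\rho\otimes a)=[\rho]a_G,\qquad f(r(\rho\otimes a))=r(\rho\,a_G).
\end{gather*}
If $R(G,\C)=0$, it is an isomorphism of $KR_G^*(\pt)$-modules.
\item The classes $\dR(\varphi_i)$, $\dH(\theta_j)$, $\lambda_k^G$ and $r^G_{\rho,i,\varepsilon,\nu}$ generate
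$KR_G^*(G)$ as a $KR_G^*(\pt)$-algebra. They satisfy the following relations.
\begin{enumerate}
\item $(\lambda_k^G)^2=0$.
\item $(r^G_{\rho,i,\varepsilon,\nu})^2=\kappa\,N(\rho)\,(\lambda_1^G)^{\omega_1}\cdots(\lambda_t^G)^{\omega_t}$,
where
\[
\kappa=\begin{cases}
(-1)^{|\nu|}\,2&\text{if $r^G_{\rho,i,\varepsilon,\nu}$ has degree $0$ or $-4$},\\
\eta^2&\text{if it has degree $-1$ or $-5$},\\
(-1)^{|\nu|+1}\mu&\text{if it has degree $-2$ or $-6$},\\
0&\text{if it has degree $-3$ or $-7$}.
\end{cases}
\]
\item $r^G_{\rho,i,\varepsilon,\nu}\,\eta=0$ and
$r^G_{\rho,i,\varepsilon,\nu}\,\mu=2r^G_{\rho,i+2,\varepsilon,\nu}$.
\item $\dR(\varphi_i)^2=\eta\big([\varphi_i]\dR(\varphi_i)-\dR(\wedge^2\varphi_i)\big)$ and
$\dH(\theta_j)^2=\eta\big([\theta_j]\dH(\theta_j)-\dR(\wedge^2\theta_j)\big)$.
\end{enumerate}
\item The map $\dR\oplus\dH$ is a derivation of $RR(G)\oplus RH(G)$, and
\begin{equation}\label{evaluate}
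\dR(r\rho)=r(\delta_G\rho),\qquad
\dR(N\gamma_k)=r(\tau\gamma_k\cdot\delta_G\gamma_k)+\eta\lambda(\delta_G\gamma_k).
\end{equation}
With the choice $\lambda_k^G=\lambda(\delta_G\gamma_k)$, these rules express $\dR(\wedge^2\varphi_i)$ and
$\dR(\wedge^2\theta_j)$ in terms of the generators. The resulting form of {\rm2(d)} is valid for every choice.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Part 1.} Let $\rho$ run over the irreducible representations with $\tau\rho\cong\rho$.
By~\eqref{decomposition}, Theorem~\ref{structure} applies to the family $[\rho]h_S$ and the submodule
$\big(\bigoplus_\rho c[\rho]Z\big)\oplus(Q\otimes\Lambda)$. Since $r(c[\rho]z)=[\rho]r(z)$, it says that
\begin{equation}\label{additive}
(P\otimes M)\oplus(Q\otimes\Lambda)\to KR_G^*(G),\qquad(\rho\otimes a,\ \rho'\otimes z)\mapsto[\rho]a+r(\rho'z)
\end{equation}
is bijective. By Lemma~\ref{lifts} and Definition~\ref{notation}, this map is $f$. If $R(G,\C)=0$, then
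Corollary~\ref{coefficients} identifies the domain of $f$ with $KR_G^*(\pt)\otimes_{KR^*(\pt)}KR^*(G)$, and $f$
with the module homomorphism $a'\otimes a\mapsto a'a_G$.

\emph{Generators.} By~\eqref{additive}, the $KR_G^*(\pt)$-module $KR_G^*(G)$ is spanned by the $h_S$ and the
classes $r(\beta^i\rho\,m_S)$ with $\rho$ trivial or of complex type. Put $S'=S\cap\tau S$ and
$S''=S\setminus S'$. The projection formula gives $r(\beta^i\rho\,m_S)=\pm r(\beta^j\rho\,m_{S''})h_{S'}$ for
some $j$. If $S''$ is empty, the first factor lies in $KR_G^*(\pt)$. Otherwise it is, up to sign, one of the
classes in Definition~\ref{notation}(3), after an application of $r=r\tau$ if necessary.

\emph{Relations {\rm(c)} and {\rm(d)}.} The first is the projection formula, together with $c(\eta)=0$ and
$c(\mu)=2\beta^2$. The second is Proposition~\ref{square} for $u=u_{\varphi_i}$ and $u=u_{\theta_j}$.

\emph{Relation {\rm(b)}.} Write $r^G_{\rho,i,\varepsilon,\nu}=r(z)$ as in its definition, and put $n=|\omega|$
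and $q=2i+n$. Since $n\ge1$, we have $z^2=0$, so $r(z)^2=r(z\cdot cr(z))=r(z\cdot\tau z)$. In $z\cdot\tau z$,
move each odd factor of $\tau z$ directly behind its conjugate in $z$. This costs the sign $(-1)^{n(n-1)/2}$.
By~\eqref{lambda}, the resulting pair is $\beta c(\lambda_k^G)$ if $\varepsilon_k=1$ and
$-\beta c(\lambda_k^G)$ if $\nu_k=1$. Also $\tau\beta^i=(-1)^i\beta^i$, and
$i+n(n-1)/2\equiv q(q-1)/2\pmod2$. Therefore
\[
z\cdot\tau z=(-1)^{|\nu|+q(q-1)/2}\,\beta^q\,c\Big(N(\rho)\prod_k(\lambda_k^G)^{\omega_k}\Big).
\]
Applying $r$ gives (b) with $\kappa=(-1)^{|\nu|+q(q-1)/2}r(\beta^q)$, which has the listed values.

\emph{Relation {\rm(a)}.} For $\lambda_k^G=\lambda(\delta_G\gamma_k)$ this is Proposition~\ref{norm}(2). By
exactness, any other choice is $\lambda(\delta_G\gamma_k)+\eta v$ with $v$ of degree~$1$, and has square
$\eta^2v^2$. As $\eta$ kills the image of $r$, we may assume by~\eqref{additive} that $v$ is a sum of terms
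$a[\rho]h_S$ of degree $1$ with $a\in KR^*(\pt)$. Now $KR^*(\pt)$ vanishes in degrees congruent to $1$ modulo
$4$, so each non-zero term has a factor $\dR(\varphi_i)$ or $\dH(\theta_j)$. By~(d), its square is divisible by
$\eta$. The terms anticommute, so $v^2$ is divisible by $\eta$ and $\eta^2v^2=0$.

\emph{Part 3.} The Leibniz rule follows from~\eqref{rules}, because
$u_{V\otimes W}=(u_V\otimes1)(1\otimes u_W)$. The first formula in~\eqref{evaluate} is the compatibility of
$[u]$ with $r$, and the second is Proposition~\ref{norm}(3). Next, apply Theorem~\ref{structure} to a point,
using the basis of $R(G)$ that consists of the monomials in $\Pi$. It shows that $RR(G)=KR_G^0(\pt)$ is spanned
by $r(R(G))$ and the monomials of degree $0$ in $[\varphi_i]$, $[\theta_j]$ and $N\gamma_k$. So the rules
evaluate $\dR$ on all of $RR(G)$, and the realified terms are rewritten as in the paragraph on generators.
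Finally, the classes $\lambda(\delta_G\gamma_k)$ enter 2(d) only after multiplication by $\eta^2$, and
$\eta^2\lambda(\delta_G\gamma_k)=\eta^2\lambda_k^G$ for every choice because $\eta^3=0$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

Lemma~\ref{lifts} recovers Seymour's description of the module $KR^*(G)$. Forgetting the action in
Theorem~\ref{main} gives the squares that were left open in~\cite{Se} and found in~\cite{Fo}.

\begin{Corollary}
Write $\delta_\R$ and $\delta_{\mathbb H}$ for the images of $\dR$ and $\dH$ in $KR^*(G)$. Then
\[
\delta_\R(\varphi_i)^2=\eta\big(\dim(\varphi_i)\delta_\R(\varphi_i)-\delta_\R(\wedge^2\varphi_i)\big),\qquad
\delta_{\mathbb H}(\theta_j)^2=\eta\,\delta_\R(\wedge^2\theta_j).
\]
\end{Corollary}

\begin{proof}
The class $[\varphi_i]$ becomes $\dim(\varphi_i)$, and $[\theta_j]$ becomes a multiple of $\mu$, which is killed
by~$\eta$.
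\end{proof}

\begin{Example}\label{su5}
Let $G=SU(5)$ with the trivial involution, so that $\tau$ is duality. We may take $\gamma_1=\C^5$ and
$\gamma_2=\wedge^2\C^5$. For $z=\beta\,\delta_G(\gamma_1)\delta_G(\gamma_2)$, the generator $r(z)$ has degree
$-4$, and
\[
c\big(r(z)^2\big)=(z+\tau z)^2
=-2\beta^2\delta_G(\gamma_1)\delta_G(\gamma_2)\delta_G(\tau\gamma_1)\delta_G(\tau\gamma_2).
\]
This is non-zero by Theorem~\ref{complex}. So the value $0$ given for $r(z)^2$ in \cite[Theorem~4.33]{Fo} cannot
be right. Relation~2(b) above gives $r(z)^2=2\lambda_1^G\lambda_2^G$.
\end{Example}

\begin{Example}
Let $G=SU(4)$ with the trivial involution. Here $\gamma_1=\C^4$ and $\varphi_1=\wedge^2\C^4$, and
$\wedge^2\varphi_1=N\gamma_1-1$ is the adjoint representation. Relation~2(d) and~\eqref{evaluate} give
\[
\dR(\varphi_1)^2=\eta[\varphi_1]\dR(\varphi_1)+\eta^2\lambda_1^G.
\]
Thus the square of a generator of real type can involve a generator of complex type.
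\end{Example}

\end{document}
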